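\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\bf\Large Harnack inequalities for non-local in time subdiffusion equations in arbitrary space dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study globally nonnegative local weak solutions of subdiffusion equations with memory and with bounded measurable coefficients depending on time and space. The classical Harnack inequality is known to be true for such equations in one space dimension and false in all higher ones. We show that it holds in every dimension once a single term is added, the Newtonian potential of the initial datum, and that this term cannot be avoided. Under a doubling condition on the kernel we also obtain a Harnack inequality without any correction between two times at the same point in space. In dimension one our result removes several conditions previously imposed on the kernel, and we prove that the remaining scaling condition is necessary.
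\end{abstract}

\section{Introduction and main results}

Moser's Harnack inequality \cite{Mo} bounds a nonnegative solution of a uniformly parabolic equation on a cylinder $Q_-$ by its infimum on a later cylinder $Q_+$,
\begin{equation}\label{classical}
\sup_{Q_-}u\le C\inf_{Q_+}u .
\end{equation}
If the operator is non-local, distant values of the solution enter every local estimate, and it is a delicate question whether \eqref{classical} survives. For a large class of operators that are non-local in space it does, see Kassmann and Weidner \cite{KW}. This paper concerns non-locality in time. We consider
\begin{equation}\label{eq}
\partial_t\big(k*(u-u_0)\big)-\operatorname{div}\big(A(t,x)Du\big)=0,\quad t\in(0,T),\ x\in\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge1$, the symbol $*$ denotes convolution in time over $(0,t)$, and $D$ is the spatial gradient. The model kernel is
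\begin{equation}\label{frac}
k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \alpha\in(0,1),
\end{equation}
which leads to the time-fractional diffusion equation.

Weak Harnack and H\"older estimates for \eqref{eq} are available in all dimensions. They are due to Zacher \cite{ZaW,ZaH} for the kernel \eqref{frac} and to Kubica, Ryszewska and Zacher \cite{KRZ0,KRZ} for more general kernels. The full inequality \eqref{classical} depends on the dimension. For \eqref{frac} it holds if there is no space variable \cite{Za0}, while Dier, Kemppainen, Siljander and Zacher \cite{DKSZ} showed that it fails for $N\ge2$, even if $A$ is the identity. Ryszewska and Zacher \cite{RZ} recently proved \eqref{classical} for $N=1$, for local solutions with rough coefficients and a class of convex kernels. Their theorem is the starting point of our work.

For $N\ge2$ the closest earlier result is also in \cite{DKSZ}. It concerns the kernel \eqref{frac}, the (fractional) Laplacian, and solutions on $\R^N$ given by convolution of $u_0$ with the fundamental solution. These satisfy a Harnack estimate whose constant contains a quotient of truncated Riesz potentials of $u_0$. The proof rests on the asymptotics of the fundamental solution. Two-sided bounds for fundamental solutions are known for many other time-independent operators \cite{CKKW,JK}. We are not aware of a full Harnack estimate in dimensions $N\ge2$ for local solutions, or for coefficients that depend on time.

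We prove such estimates here. They show that the potential of $u_0$ is the only obstruction to \eqref{classical}, and they contain the theorem of \cite{RZ} as the case in which this potential is comparable to a constant.

The following conditions on the kernel will be used.\vspace{0.2cm}

{\em 1. $\mathscr{PC}$ pair of monotone kernels:}
\begin{equation}\tag{K0}\label{K0}
k,l\in L_{1,loc}(\R_+)\cap C^1((0,\infty))\ \text{are nonnegative and nonincreasing, and }k*l=1 .
\end{equation}

{\em 2. Lower scaling:} There are $\beta\in(0,1)$ and $t_*\in(0,\infty]$ such that
\begin{equation}\tag{K1}\label{K1}
t\,l(t)\ge\beta\,(1*l)(t),\qquad 0<t\le t_* .
\end{equation}

{\em 3. Doubling (only for Theorem \ref{main2}):} There is $c_1\ge1$ such that
\begin{equation}\tag{D}\label{D}
-\dot k(s)\le c_1\,[-\dot k(s+h)],\qquad s>0,\quad 0<h\le\min\{s,t_*\}.
\end{equation}

Concerning the other data we assume:
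\begin{itemize}
\item[{\bf (H1)}] $A:(0,T)\times\Omega\to\R^{N\times N}$ is measurable and $|A|\le\Lambda$ a.e.
\item[{\bf (H2)}] $(A\xi|\xi)\ge\nu|\xi|^2$ a.e.\ for all $\xi\in\R^N$, with some $\nu>0$.
\item[{\bf (H3)}] $u_0\in L_2(\Omega)$.
\end{itemize}
As in \cite{RZ}, a {\em weak solution} of \eqref{eq} is a function $u\in L_2((0,T);H^1(\Omega))$ such that $k*u$ belongs to $C([0,T];L_2(\Omega))$, vanishes at $t=0$, and
\[
\int_0^T\!\!\int_\Omega\Big(-\eta_t\,[k*(u-u_0)]+(ADu|D\eta)\Big)\,dx\,dt=0
\]
for all $\eta\in H^1((0,T);L_2(\Omega))\cap L_2((0,T);H^1_0(\Omega))$ with $\eta|_{t=T}=0$. All suprema and infima of functions are essential ones.

We use the intrinsic cylinders of \cite{KRZ,RZ}. Put $k_1=1/(1*l)$ and $r_0=(\int_0^\infty l)^{1/2}$. For $r\in(0,r_0)$ let $\Phi(r)$ be the unique solution of $(1*l)(\Phi(r))=r^2$. Given $\delta\in(0,1)$ and $\tau>0$, set
\begin{gather*}
I_-=\big(t_0,\,t_0+\delta\tau\Phi(r)\big),\qquad I_+=\big(t_0+(2-\delta)\tau\Phi(r),\,t_0+2\tau\Phi(r)\big),\\
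Q_\pm=I_\pm\times B(x_0,\delta r).
\end{gather*}
With $B'=B(x_0,\frac{1+\delta}2r)$, the local Newtonian potential of the initial datum is
\[
P(x)=\int_{B'}\gamma_r(x-y)\,u_0(y)\,dy,\qquad \gamma_r(z)=\int_{|z|}^{3r}s^{1-N}\,ds,\qquad x\in B(x_0,r).
\]
For $|z|\le2r$ the kernel $\gamma_r(z)$ is comparable to $r$ if $N=1$, to $\log(3r/|z|)$ if $N=2$, and to $|z|^{2-N}$ if $N\ge3$.

Our first result reads as follows.

\begin{theorem}\label{main1}
Let $N\ge1$ and assume (H1)--(H3), \eqref{K0} and \eqref{K1}. Let $\delta\in(0,1)$, $\tau>0$, $r\in(0,r_0)$ and $B(x_0,r)\subset\Omega$, and suppose that
\[
3\tau\Phi(r)\le t_*,\qquad \delta\tau\Phi(r)\le t_0\le T-2\tau\Phi(r).
\]
Let $u\ge0$ be a weak solution of \eqref{eq} in $(0,t_0+2\tau\Phi(r))\times B(x_0,r)$ with $u_0\ge0$ in $B(x_0,r)$. Then for a.a.\ $(t,x)\in Q_-$
\begin{align}
u(t,x)&\le C\Big(\inf_{Q_+}u+k_1(t_0)P(x)\Big),\label{add}\\
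u(t,x)&\le C\Big(1+\frac{r^{N-2}P(x)}{\|u_0\|_{L_1(B')}}\Big)\inf_{Q_+}u,\label{mult}
\end{align}
where the quotient is read as $0$ if $u_0=0$ in $B'$. Conversely,
\begin{equation}\label{low}
k(t)P(x)\le Cu(t,x)\quad\text{for a.a. }(t,x)\in Q_-\cup Q_+ .
\end{equation}
Here $C=C(N,\nu,\Lambda,\beta,\delta,\tau)$. In particular, \eqref{classical} holds if $N=1$, and it holds in every dimension if $u_0=0$ in $B'$.
\end{theorem}

The last assertion follows from \eqref{mult}, since for $N=1$ the quotient is at most $3$. The second result needs no correction term.

\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1} assume also \eqref{D}. Then there is a nonnegative superharmonic function $W$ in $B(x_0,r)$ such that
\[
\frac1C\sup_{t\in I_-}u(t,x)\le W(x)\le C\inf_{t\in I_+}u(t,x)\quad\text{for a.a. }x\in B(x_0,\delta r),
\]
where $C=C(N,\nu,\Lambda,\beta,c_1,\delta,\tau)$. In particular, in every space dimension,
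\[
\sup_{t\in I_-}u(t,x)\le C^2\inf_{t\in I_+}u(t,x)\quad\text{for a.a. }x\in B(x_0,\delta r).
\]
\end{theorem}

This explains the critical dimension. A nonnegative superharmonic function of one variable is concave and hence satisfies a Harnack inequality, whereas for $N\ge2$ it may have poles. Finally, \eqref{K1} cannot be weakened.

\begin{theorem}\label{main3}
Assume \eqref{K0}, let $N\ge1$, and let $A$ be the identity. Suppose there are $\delta\in(0,1)$ and $\tau,C,r^*>0$ such that \eqref{classical} holds for all $r\le r^*$, all $t_0\ge\delta\tau\Phi(r)$, and all nonnegative weak solutions in $(0,t_0+2\tau\Phi(r))\times B(x_0,r)$ with $u_0=0$. Then \eqref{K1} holds for some $\beta$ and $t_*$.
\end{theorem}

Thus, among the kernels with \eqref{K0}, the one-dimensional Harnack inequality holds at small scales if and only if \eqref{K1} does.

\begin{remark}
In \cite{KRZ,RZ} the label (K1) stands for the bound $\frac1t\int_0^tl^{p_0}\le\bar c\,l(t)^{p_0}$ for small $t$, with some $p_0>1$. This is equivalent to our \eqref{K1}. One direction is H\"older's inequality. For the other, integrating \eqref{K1} gives $l(s)\le\beta^{-1}(s/t)^{\beta-1}l(t)$ for $s\le t\le t_*$.

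Theorem 1.1 of \cite{RZ} requires in addition that $\tau$ is small, that $k$ is convex, that $-t\dot k(t)\ge\tilde c\,k(t)$ near $0$ (condition (K2) there), and two upper bounds for $-\dot k$ (condition (K3) there). None of this is needed in Theorem \ref{main1}, and Remark \ref{examples} shows that the class of kernels is strictly larger. The second bound in (K3) is $-\dot k(xy)\le c(M)y^{-\omega}[-\dot k(x)]$ for $0<y\le1$ and $0<x(1-y)\le M$. It implies \eqref{D} for every finite $t_*$. Hence Theorem \ref{main2} applies to all kernels admitted in \cite{RZ}, including the exponentially weighted and distributed order ones.
\end{remark}

\begin{remark}
For the kernel \eqref{frac} one may take $t_*=\infty$, $c_1=4$ and any $\beta\le\alpha$. So all radii are allowed, and the constants stay bounded as $\alpha\to1$. Since $k_1$ is then a multiple of $k$, the bounds \eqref{add} and \eqref{low} match:
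\[
\sup_{Q_-}u+\inf_{Q_+}u\ \asymp\ \inf_{Q_+}u+t_0^{-\alpha}\sup_{B(x_0,\delta r)}P,
\]
with constants that also depend on $\alpha$. For general kernels the weights $k_1(t_0)$ and $k(t)$ need not be comparable.
\end{remark}

\begin{remark}
By \eqref{mult} and Minkowski's inequality, the $L_p$-mean of $x\mapsto\sup_{t\in I_-}u(t,x)$ over $B(x_0,\delta r)$ is at most $C_p\inf_{Q_+}u$ for all finite $p\ge1$ with $p(N-2)<N$. Solutions therefore obey a weak Harnack inequality with the elliptic range of exponents, and uniformly in time. The range for supersolutions in \cite{ZaW,KRZ} lies below $1+2/N$.
\end{remark}

From \cite{KW,RZ} we take the idea of controlling the non-local term in the upper estimate by an improved weak Harnack inequality. The embedding $H^1\subset L_\infty$, on which \cite{RZ} relies, is replaced by pointwise potential estimates. These come from comparing Dirichlet problems on dyadic balls, a device of elliptic potential theory (cf.\ \cite{KM,TW}). It can be used here because certain elliptic estimates hold for \eqref{eq} uniformly in time and in the kernel. As the weak Harnack inequality of \cite{KRZ} requires (K2), we give an independent proof of the version we need. It combines Moser's logarithmic transformation with duality in the spirit of \cite{LSW}.

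Section 2 collects properties of the kernels, the calculus for weak solutions, and a basic sup-estimate. Lower bounds for supersolutions are proved in Section 3 and upper bounds in Section 4. The three theorems are deduced in Section 5.

\section{Preliminaries}

We write $U=1*l$, $j=-\dot k\ge0$ and $B_\sigma=B(0,\sigma)$. Condition \eqref{K0} is assumed throughout.

\subsection{Kernels and scaling}

For $t,a>0$ we have
\begin{equation}\label{k1}
k(t)\le k_1(t),\qquad k_1(at)\le\max\{1,a^{-1}\}k_1(t),\qquad tk_1(t)\le(1*k)(t)\le2tk_1(t).
\end{equation}
The first two bounds (see \cite{KRZ}) follow from $k(t)U(t)\le(k*l)(t)$ and from the concavity of $U$. The third follows from $(1*k*l)(t)\le(1*k)(t)U(t)\le(1*k*l)(2t)$.

The substitution
\begin{equation}\label{scale}
\tilde u(t,x)=u(t'+\vartheta t,\,x'+Rx),\qquad \tilde k(t)=R^2k(\vartheta t),\qquad\tilde U(t)=R^{-2}U(\vartheta t)
\end{equation}
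preserves the form of the equation, \eqref{K0} and the constants $\nu,\Lambda,\beta,c_1$. It multiplies a right-hand side by $R^2$ and replaces $t_*$ by $t_*/\vartheta$. We call $(k,l)$ {\em normalised}, with constant $\lambda\ge1$, if \eqref{K1} holds on $(0,1]$ and $\lambda^{-1}\le U(1)\le\lambda$.

\begin{lemma}\label{norm}
For a normalised pair and $0<t\le1$,
\[
\frac\beta\lambda\le l(t)\le\lambda t^{\beta-1},\quad k(t)\le\frac\lambda t,\quad \frac t\lambda\le(1*k)(t)\le2\lambda,\quad \int_0^ts\,j(s)\,ds\ge\frac{2^{-1/\beta}t}{\lambda}.
\]
\end{lemma}
\begin{proof}
By \eqref{K1}, $U(s)\le(s/t)^\beta U(t)$ for $s\le t\le1$. Together with $\beta U(1)\le l(1)\le l(t)\le U(t)/t$ and \eqref{k1}, this gives the first three assertions. For $t'=2^{-1/\beta}t$ we have $k_1(t')\ge2k_1(t)$, and so
\[
\int_0^ts\,j(s)\,ds=\int_0^t\big(k(s)-k(t)\big)ds\ge(1*k)(t')-t'k(t)\ge t'\big(k_1(t')-k_1(t)\big)\ge\frac{t'}\lambda.\qedhere
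\]
\end{proof}

\subsection{Weak formulation and time cut-offs}

It is convenient to regard the initial datum as a source. We extend $A$ to $\R\times\R^N$ by $\nu$ times the identity. All functions of time to which a convolution is applied are defined on some interval $(-\infty,b)$ and vanish for sufficiently negative $t$, and $(k*v)(t)=\int_0^\infty k(s)v(t-s)\,ds$.

Let $B$ be a ball, $v\in L_2((-\infty,b);H^1(B))$ and $f\in L_1((-\infty,b);L_2(B))$. We write $Lv\le f$ in $B$ if
\begin{equation}\label{weak}
\partial_t\Big(k*\int_Bv\phi\,dx\Big)+\int_B(ADv|D\phi)\,dx\le\int_Bf\phi\,dx\quad\text{in }\mathcal D'(-\infty,b)
\end{equation}
for all nonnegative $\phi\in H^1_0(B)$. The relations $Lv\ge f$ and $Lv=f$ are defined accordingly. If $f\ge0$ is merely measurable, $Lv\ge f$ means that $Lv\ge\min\{f,m\}$ for all $m>0$. A weak solution of \eqref{eq} satisfies $Lu=ku_0$, where $u$ and $k$ are extended by zero to $t<0$.

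We use the Yosida approximation from \cite[Section 2]{ZaB}. There are nonnegative $h_n\in L_{1,loc}(\R_+)$ such that $h_n*f\to f$ in $L_p$ on bounded intervals, for $1\le p<\infty$ and Banach space valued $f\in L_p$. The kernels $k_n=k*h_n$ are nonnegative, nonincreasing and locally absolutely continuous on $[0,\infty)$. Convolving \eqref{weak} with $h_n$ gives, for a.a.\ $t$ and all nonnegative $\phi\in H^1_0(B)$,
\begin{equation}\label{reg}
\int_B\Big(\phi\,\partial_t(k_n*v)+\big(h_n*[ADv]\,|D\phi\big)\Big)dx\le\int_B\phi\,(h_n*f)\,dx .
\end{equation}
The next lemma is a form of the fundamental identity of \cite{ZaB}.

\begin{lemma}\label{convex}
Let $Lv\le f$ in $B$. Let $H\in C^1(\R)$ be convex and nondecreasing, with $H(0)=0$ and $H'$ Lipschitz. Suppose that $H'$ is bounded or that $f$ is square integrable. If $0\le\zeta\in C^1(\overline B)$ and $\zeta H'(v(t))\in H^1_0(B)$ for a.a.\ $t$, then in the sense of distributions
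\[
\partial_t\Big(k*\int_B\zeta H(v)\,dx\Big)+\int_B\big(ADv\,|D[\zeta H'(v)]\big)dx\le\int_B\zeta H'(v)f\,dx .
\]
\end{lemma}
\begin{proof}
If $v$ vanishes for $t<a$, then
\[
\partial_t(k_n*v)(t)=k_n(t-a)v(t)+\int_0^{t-a}[-\dot k_n(s)]\big(v(t)-v(t-s)\big)ds .
\]
By convexity and $H(0)=0$ it follows that $H'(v)\,\partial_t(k_n*v)\ge\partial_t(k_n*H(v))$. Take $\phi=\zeta H'(v(t))$ in \eqref{reg}, integrate against a nonnegative test function in time, move $\partial_t$ onto that function, and let $n\to\infty$.
\end{proof}

The following scalar comparison principle is close to one used in \cite{VZ}.

\begin{lemma}\label{scalar}
Let $y,g\in L_1((-\infty,b))$ and $\partial_t(k*y)\le g$. Then $y\le l*g$ and $k*y\le1*g$. If $y_0\ge0$ and $g\le0$ a.e.\ on $\{y>y_0\}$, then $y\le y_0$ a.e.
\end{lemma}
\begin{proof}
For the first part, convolve with $l$ and with $1$. For the second, let $H'(\xi)=\min\{(\xi-y_0)_+,1\}$ and $H(0)=0$. The preceding proof gives $\partial_t(k*H(y))\le H'(y)g\le0$, and hence $H(y)\le0$.
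\end{proof}

For a nondecreasing Lipschitz function $\chi:\R\to[0,1]$ put
\[
\cC_\chi v(t)=\int_0^\infty j(s)\big(\chi(t)-\chi(t-s)\big)v(t-s)\,ds .
\]
This operator preserves positivity. It is bounded on every $L_p$, because
\begin{equation}\label{jint}
\int_0^\infty\min\{s,d\}\,j(s)\,ds\le(1*k)(d),\qquad d>0 .
\end{equation}

\begin{lemma}\label{cut}
If $Lv\le f$, then $L(\chi v)\le\chi f+\cC_\chi v$, and likewise for $\ge$ and $=$. If $v\ge0$ and $Lv\ge f\ge0$, then for every $a$
\begin{equation}\label{hist}
L(\one_{t>a}v)\ge\one_{t>a}\Big(f+\int_{-\infty}^aj(t-s)v(s)\,ds\Big).
\end{equation}
\end{lemma}
\begin{proof}
For smooth $\chi$, differentiate $k*(\chi v)-\chi\,(k*v)=\int_{-\infty}^tk(t-s)(\chi(s)-\chi(t))v(s)\,ds$. Since $sk(s)\to0$ as $s\to0$, this gives $\partial_t(k*(\chi v))=\chi\,\partial_t(k*v)+\cC_\chi v$. Lipschitz functions $\chi$ are reached by approximation. If $v\ge0$ and $\chi=0$ on $(-\infty,a]$, then $\cC_\chi v(t)\ge\chi(t)\int_{-\infty}^aj(t-s)v(s)\,ds$. Letting $\chi\uparrow\one_{t>a}$ proves \eqref{hist}.
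\end{proof}

Let $f$ be square integrable on $(-\infty,b)\times B$, or let $f=k(t)\mu(x)$ with $\mu\in L_2(B)$. By \cite[Theorem 3.1]{ZaE} there is a unique $v\in L_2((-\infty,b);H^1_0(B))$ with $Lv=f$ in $B$, and $k*v$ is continuous with values in $L_2(B)$. We write $v=G_Bf$ and extend $v$ by zero outside $B$. On a given interval $(a,b)$, let $G_B^*$ be the corresponding operator for the equation with time reversed and $A$ transposed.

\begin{lemma}\label{dirichlet}
\begin{itemize}
\item[(i)] If $Lv\le f$ in $B$ and $v_+(t)\in H^1_0(B)$ for a.a.\ $t$, then $\|v_+\|_{L_1(B)}\le l*\|f_+\|_{L_1(B)}$ a.e.\ in time.
\item[(ii)] For $f,g\in L_2((a,b)\times B)$ one has $\iint g\,G_Bf=\iint f\,G_B^*g$.
\item[(iii)] If $f\ge0$ is bounded, then $L(G_Bf)\le f\one_B$ in every ball containing $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Use Lemma \ref{convex} with $H'(\xi)=\min\{\xi_+/\ve,1\}$, drop the term containing $H''$, and let $\ve\to0$. With $\zeta=1$ and Lemma \ref{scalar} this gives (i). In particular $G_Bf\ge0$ if $f\ge0$. With a nonnegative test function $\zeta$ on the larger ball it gives (iii).

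For (ii), test the regularised equation \eqref{reg} for $G_Bf$ with $G_B^*g$, and vice versa. The two time terms coincide, because the adjoint of the bounded operator $\partial_t(k_n*\cdot)$ on $L_2((a,b))$ is its time reversal. Subtract and let $n\to\infty$.
\end{proof}

Part (i) contains the {\em comparison principle}: if $v\ge0$ and $Lv\ge f$ in $B$, then $v\ge G_Bf$. For $f\ge0$ it follows that $G_Bf$ increases with $f$ and with $B$, and that $G_Bf\le\|f\|_\infty U(t-a)_{}$ for $t>a$ if $f$ vanishes for $t<a$. For measurable $f\ge0$ we set $G_Bf=\sup_mG_B(\min\{f,m\})$. By (i) this agrees with the previous definition.

\subsection{A basic sup-estimate}

From here to the end of Section 4 the pair $(k,l)$ is normalised, unless stated otherwise. Constants $C,c>0$ depend only on $N,\nu,\Lambda,\beta,\lambda$ and on those of the parameters $\sigma,\sigma',\ve,\eta,d$ that occur in the statement.

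We recall the iteration lemma \cite[Lemma V.3.1]{Gi}. Suppose $\varphi\ge0$ is bounded on $[\sigma_1,\sigma_2]$ and $\varphi(\sigma')\le\frac12\varphi(\sigma)+A_1(\sigma-\sigma')^{-\theta}+A_2$ for $\sigma_1\le\sigma'<\sigma\le\sigma_2$. Then $\varphi(\sigma_1)\le c(\theta)[A_1(\sigma_2-\sigma_1)^{-\theta}+A_2]$.

\begin{lemma}\label{sup}
There is an integer $q=q(N,\beta)\ge3$ with the following properties. Let $a<b\le a+1$.
\begin{itemize}
\item[(i)] Let $0<\sigma'<\sigma\le2$. If $v$ and $f\in L_q$ vanish for $t<a$ and $Lv\le f$ in $B_\sigma$, then
\[
\sup_{(a,b)\times B_{\sigma'}}v\le C\big(\|v_+\|_{L_1((a,b)\times B_\sigma)}+\|f_+\one_{\{v>0\}}\|_{L_q((a,b)\times B_\sigma)}\big).
\]
\item[(ii)] Define $q_i$ by $1/q_i=1-i/q$, so that $q_0=1$ and $q_q=\infty$. For $\sigma\le1$ and $0\le i<q$, the operator $G_{B_\sigma}$ maps $L_{q_i}((a,b)\times B_\sigma)$ into $L_{q_{i+1}}((a,b)\times B_\sigma)$ with norm at most $C$.
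\end{itemize}
\end{lemma}
\begin{proof}
We use De Giorgi's iteration. Fix $p\in(1,1+2/N]$ with $p(1-\beta)<1$. Put $\bar p=2p/(p+1)$ and choose an integer $q\ge3$ with $2/q\le1-1/\bar p$. For a level $\ell\ge0$ and a cut-off function $\psi\in C^1_0(B_\sigma)$, let $w=(v-\ell)_+$ and $y=\int\psi^2w^2dx$. Lemma \ref{convex} with $H(\xi)=\frac12(\xi-\ell)_+^2$ and $\zeta=\psi^2$, combined with Young's inequality, gives
\begin{equation}\label{energy}
\partial_t(k*y)+\frac\nu2\int|D(\psi w)|^2dx\le e:=C\int w^2|D\psi|^2dx+2\int\psi^2wf_+\,dx .
\end{equation}
By Lemmas \ref{scalar} and \ref{norm}, both $\|y\|_{L_p((a,b))}$ and $\iint|D(\psi w)|^2$ are at most $C\|e\|_{L_1((a,b))}$. The inequalities of H\"older and Sobolev then yield
\[
\|\psi w\|_{L_{2\bar p}}^2\le\|\psi w\|_{L_{2p}(L_2)}\|\psi w\|_{L_2(L_{2p})}\le C\|e\|_{L_1}.
\]
Divide $v$ and $f$ by a number $M\ge\|f_+\one_{\{v>0\}}\|_{L_q}$, $M>0$. Let $\ell_i=1-2^{-i}$, $\sigma_i=\sigma'+2^{-i}(\sigma-\sigma')$ and $Y_i=\int_a^b\int_{B_{\sigma_i}}(v-\ell_i)_+^2$. The set where $v>\ell_{i+1}$ has measure at most $4^{i+1}Y_i$ in $(a,b)\times B_{\sigma_i}$. Take $\ell=\ell_{i+1}$ and a cut-off between $B_{\sigma_{i+1}}$ and $B_{\sigma_i}$. If $Y_i\le1$, then $\|e\|_{L_1}\le C4^i(\sigma-\sigma')^{-2}Y_i^{1-1/q}$, and so
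\[
Y_{i+1}\le(4^{i+1}Y_i)^{1-1/\bar p}\,\|\psi w\|^2_{L_{2\bar p}}\le C16^i(\sigma-\sigma')^{-2}Y_i^{1+1/q}.
\]
Hence $Y_i\to0$ provided that $Y_0\le c(\sigma-\sigma')^{2q}$. For the original function this means
\[
\sup_{(a,b)\times B_{\sigma'}}v\le C(\sigma-\sigma')^{-q}\|v_+\|_{L_2((a,b)\times B_\sigma)}+\|f_+\one_{\{v>0\}}\|_{L_q},
\]
with $C$ independent of the radii. Now (i) follows from $\|v_+\|_2^2\le\|v_+\|_\infty\|v_+\|_1$, Young's inequality and the iteration lemma on $[\sigma',\frac{\sigma+\sigma'}2]$.

For $f\ge0$ supported in $(a,b)\times B_\sigma$ we have $0\le G_{B_\sigma}f\le G_{B_2}f$, and $\|G_{B_2}f\|_{L_1}\le U(1)\|f\|_{L_1}$. So (i) shows that $G_{B_\sigma}$ maps $L_q$ into $L_\infty$. The same is true of $G^*_{B_\sigma}$, so by duality $G_{B_\sigma}$ maps $L_1$ into $L_{q_1}$. The Riesz--Thorin theorem gives (ii).
\end{proof}

\section{The weak Harnack inequality and lower potential bounds}

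We first show that positivity on a set of positive measure spreads to later times.

\begin{lemma}\label{growth}
Let $\sigma\in(0,1)$, $\ve,\eta>0$ and $a<a'<a'+\ve<b\le a+1$. Suppose that $v\ge0$, that $Lv\ge0$ in $B_1$, and that $v\ge1$ on a subset of $(a,a')\times B_\sigma$ of measure at least $\eta$. Then $v\ge c$ a.e.\ in $(a'+\ve,b)\times B_\sigma$.
\end{lemma}
\begin{proof}
By \eqref{hist} and a translation we may assume that $a=0$ and that $v=0$ for $t<0$. Note that $a'\ge\eta/|B_1|$. For a parameter $M\ge2$ put
\[
F(\xi)=\frac1M\log\Big(1+\frac{e^M\xi}{1+\xi}\Big),\quad\xi\ge0,\qquad z=F(v).
\]
Then $F$ is increasing, $0\le F\le2$, $F(1)\ge\frac12$ and $F(\xi)\le e^M\xi$. Since $e^{MF}$ is concave, $-F''\ge M(F')^2$. Extend $F$ linearly to $\xi<0$ and apply Lemma \ref{convex} to $-v$ with $H(\xi)=-F(-\xi)$. For $0\le\zeta\in C^1_0(B_1)$ we obtain
\begin{equation}\label{log}
\partial_t\Big(k*\int\zeta z\,dx\Big)+\int(ADz|D\zeta)\,dx\ge\nu M\int\zeta|Dz|^2dx .
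\end{equation}
In particular $Lz\ge0$.

Let $\sigma_1=(1+\sigma)/2$. Choose a radially nonincreasing $\psi\in C^1_0(B_1)$ with $0\le\psi\le1$ and $\psi=1$ in $B_{\sigma_1}$. Put $g(t)=\int\psi^2z\,dx/\int\psi^2dx$. Taking $\zeta=\psi^2$ in \eqref{log} and using Young's inequality, we find
\begin{equation}\label{meas}
\mathfrak m:=\partial_t(k*g)+\frac CM\one_{t>0}\ge cM\int\psi^2|Dz|^2dx .
\end{equation}
We draw two conclusions. First, $k*g\le4\lambda$, so integration of \eqref{meas} bounds $\iint\psi^2|Dz|^2$ by $C/M$. The weighted Poincar\'e inequality $\int\psi^2(z-g)^2dx\le C\int\psi^2|Dz|^2dx$ of \cite[Lemma 3]{Mo} then gives
\begin{equation}\label{osc}
\int_0^b\!\!\int_{B_{\sigma_1}}(z-g)^2\,dx\,dt\le\frac CM .
\end{equation}
Second, $\mathfrak m$ is a nonnegative measure on $[0,b)$, and $l*\mathfrak m=g+\frac CMU$. Since $l$ is nonincreasing,
\[
\frac{\eta}{2|B_1|}\le\int_0^{a'}g\,dt\le U(1)\,\mathfrak m([0,a']),\qquad g(t)+\frac CMU(1)\ge l(1)\,\mathfrak m([0,a'])
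\]
for a.a.\ $t\in(a',b)$. For large $M$ we therefore have $g\ge2c_*$ on $(a',b)$, where $c_*=\beta\eta/(8|B_1|)\le1$. By \eqref{osc}, the set where $z<c_*$ has measure at most $C/M$ in $(a',b)\times B_{\sigma_1}$.

The function $w=c_*\one_{t>0}-z$ satisfies $w\le1$ and $Lw\le k$. Let $\chi(t)=\min\{(t-a')_+/\ve,1\}$. By Lemma \ref{cut}, Lemma \ref{norm} and \eqref{jint}, we have $L(\chi w)\le C\one_{t>a'}$, with $C$ independent of $M$. Lemma \ref{sup}(i) yields $\chi w\le CM^{-1/q}$ in $(a',b)\times B_\sigma$. Fix $M$ so large that this is at most $c_*/2$. Then $v\ge e^{-M}z\ge e^{-M}c_*/2$ in $(a'+\ve,b)\times B_\sigma$.
\end{proof}

The next estimate controls the total mass of the source. Combined with \eqref{hist}, it also controls the history and the initial datum, as does the one-dimensional estimate \cite[Theorem 3.1]{RZ}.

\begin{theorem}\label{wh}
Let $\sigma\in(0,1)$, $\ve>0$ and $a<a'<a'+\ve<b\le a+1$. If $v\ge0$ and $Lv\ge f\ge0$ in $B_1$, then
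\[
\int_a^{a'}\!\!\int_{B_\sigma}(f+v)\,dx\,dt\le C\inf_{(a'+\ve,b)\times B_\sigma}v .
\]
\end{theorem}
\begin{proof}
We begin with $f$. By truncation, homogeneity and comparison we may assume that $f$ is bounded and supported in $(a,a')\times B_\sigma$, that $\|f\|_{L_1}=1$, and that $v=G_{B_1}f$. Let $E=(a'+\frac\ve4,a'+\frac\ve2)\times B_\sigma$ and $z=G_{B_1}^*\one_E$. Then $0\le z\le\lambda$.

Fix a nonnegative product function $\phi(t,x)=\phi_1(t)\phi_2(x)$ in $C_0^\infty(E)$ with integral $1$, whose shape depends only on $\ve$ and $\sigma$. Testing the equation for $z$ with $\phi$ and using Poincar\'e's inequality, we get
\[
1=\iint\Big(z\,(k*\phi_t)+(AD\phi|Dz)\Big)\le C\|Dz\|_{L_2}.
\]
On the other hand, Lemma \ref{convex} with $H(\xi)=\frac12\xi_+^2$ and $\zeta=1$ gives $\nu\|Dz\|_{L_2}^2\le\iint_Ez$. Hence $\iint_Ez\ge c$. As $z$ is bounded, $z\ge c$ on a subset of $E$ of measure at least $c$. Lemma \ref{growth}, applied to the time-reversed equation, shows that $z\ge c$ in $(a,a')\times B_\sigma$. By duality,
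\[
\iint_Ev=\iint fz\ge c .
\]
Moreover $\|v\|_{L_{q_1}}\le C$ by Lemma \ref{sup}(ii), and $q_1>1$. H\"older's inequality now shows that $v\ge c$ on a subset of $E$ of measure at least $c$. By Lemma \ref{growth}, $v\ge c$ in $(a'+\ve,b)\times B_\sigma$. This proves the bound for $f$.

For general $v$ let $\chi(t)=\min\{(t-a)_+,1\}$. Then $0\le\chi v\le v$ and $L(\chi v)\ge\cC_\chi v\ge0$, and
\[
\int_a^{a'+\ve/2}\cC_\chi v\,dt\ge\int_0^{\ve/2}s\,j(s)\,ds\int_a^{a'}v\,dt\ge c\int_a^{a'}v\,dt
\]
by Lemma \ref{norm}. Apply the first part to $\chi v$, with $a'+\frac\ve2$ and $\frac\ve2$ in place of $a'$ and $\ve$.
\end{proof}

For a nonnegative $\mu\in L_1(\R^N)$ that vanishes outside $B_1$, put
\[
\cP\mu(x)=\int\gamma_1(x-y)\mu(y)\,dy=\int_0^3s^{1-N}\int_{B(x,s)}\mu\,dy\,ds,\qquad x\in B_1 .
\]
This function is superharmonic in $B_1$, since $-\Delta\cP\mu$ is a positive multiple of $\mu$.

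\begin{theorem}\label{lowpot}
Let $\sigma\in(0,1)$, $\ve>0$ and $a+\ve<b\le a+1$, and let $0\le\mu\in L_1$ vanish outside $B_\sigma$. If $v\ge0$ and $Lv\ge\one_{t>a}\,\mu$ in $B_1$, then $\cP\mu(x)\le Cv(t,x)$ for a.a.\ $(t,x)\in(a+\ve,b)\times B_\sigma$.
\end{theorem}
\begin{proof}
By monotone convergence we may assume that $\mu$ is bounded. Fix $x\in B_\sigma$ and put
\begin{gather*}
R_i=2^{-i}(1-\sigma),\qquad D_i=B(x,R_i),\qquad \mu_i=R_i^{2-N}\int_{D_{i+1}}\mu\,dy,\\
v_i=G_{D_i}(\one_{t>a}\,\mu),\qquad w_i=v_i-v_{i+1}.
\end{gather*}
Then $w_i\ge0$, and $w_i=v_i$ in $D_i\setminus D_{i+1}$. By Lemma \ref{dirichlet}(iii), $Lw_i\ge0$ in $D_i$. We claim that
\begin{equation}\label{wi}
w_i\ge c\mu_i\quad\text{in }(a+\ve,b)\times D_{i+1},
\end{equation}
with $c$ independent of $i$ and $x$.

Define $\vartheta\in(0,1]$ by $U(\vartheta)=R_i^2U(1)$, and let $t_1\in(a+\ve,b]$. Apply \eqref{scale} with $R=R_i$, $x'=x$ and $t'=t_1-\ve\vartheta>a$. The new pair is normalised with the same $\lambda$ and $\beta$. In the new variables the source has mass at least $\ve\mu_i/4$ on $(0,\frac\ve4)\times B_{3/4}$. Theorem \ref{wh} gives $v_i\ge c\mu_i$ in $(\frac\ve2,\ve)\times B_{3/4}$. Thus $w_i\ge c\mu_i$ in $(\frac\ve2,\frac{5\ve}8)\times(B_{3/4}\setminus B_{1/2})$, and Lemma \ref{growth} gives $w_i\ge c\mu_i$ in $(\frac{3\ve}4,\ve)\times B_{3/4}$. Since $t_1$ was arbitrary, \eqref{wi} follows.

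By comparison, $v\ge v_0\ge\sum_{i<n}w_i\ge c\sum_{i<n}\mu_i$ in $(a+\ve,b)\times D_n$. Average over $D_n$ and let $n\to\infty$. By the theorems of Fubini and Lebesgue, for a.a.\ $(t,x)$,
\[
v(t,x)\ge c\sum_{i\ge0}\mu_i\ge c\int_0^{R_1}s^{1-N}\int_{B(x,s)}\mu\,dy\,ds .
\]
The remaining part of $\cP\mu(x)$ is at most $C\|\mu\|_{L_1}$, and this is at most $Cv(t,x)$ by Theorem \ref{wh}.
\end{proof}

\section{Estimates for subsolutions and upper potential bounds}

On a small ball a fixed time interval is very long in the intrinsic scale. We therefore need estimates that do not depend on the length of the time interval. They are obtained by running elliptic arguments with a supremum in time and using Lemma \ref{scalar} to dispose of the memory term.

\begin{lemma}\label{elliptic}
Assume only \eqref{K0}, let $B=B(x,R)$, and let $b$ be arbitrary. There is $C=C(N,\nu,\Lambda)$ with the following properties.
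\begin{itemize}
\item[(i)] If $v\ge0$ is bounded and $Lv\le0$ in $B$, then
\[
\sup_{(-\infty,b)\times B(x,R/2)}v\le CR^{-N}\sup_{t<b}\|v(t)\|_{L_1(B)}.
\]
\item[(ii)] If $f\ge0$ is bounded, then $\sup_{t<b}\|G_Bf(t)\|_{L_1(B)}\le CR^2\sup_{t<b}\|f(t)\|_{L_1(B)}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{scale} we may take $B=B_1$. Let $p=1+2/N$ and $\theta=1-1/p$. Then $\|\phi\|_{L_{2p}}\le C\|D\phi\|_{L_2}$ for $\phi\in H^1_0(B_1)$.

(i) Let $\frac12\le\sigma'<\sigma\le1$. Take $\ell_i,\sigma_i,\psi,w,y$ as in the proof of Lemma \ref{sup}, but now put $Y_i=\sup_t\int_{B_{\sigma_i}}(v-\ell_i)_+^2dx$. In \eqref{energy} we have $e\le C4^i(\sigma-\sigma')^{-2}Y_i$. For a.a.\ $t$, the inequalities of H\"older and Sobolev give
\[
y(t)\le C(4^iY_i)^\theta\int|D(\psi w)|^2dx .
\]
Thus $e-\frac\nu2\int|D(\psi w)|^2dx\le0$ whenever $y(t)>C16^i(\sigma-\sigma')^{-2}Y_i^{1+\theta}$. Lemma \ref{scalar} yields
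\[
Y_{i+1}\le\sup_ty\le C16^i(\sigma-\sigma')^{-2}Y_i^{1+\theta}.
\]
As before, it follows by homogeneity that the supremum of $v$ over $(-\infty,b)\times B_{\sigma'}$ is at most $C(\sigma-\sigma')^{-1/\theta}\sup_t\|v(t)\|_{L_2(B_\sigma)}$. Interpolation and the iteration lemma give (i).

(ii) We may assume that $\|f(t)\|_{L_1}\le1$ for a.a.\ $t$. Let $v=G_Bf\ge0$. We use the test function of Boccardo and Gallou\"et \cite{BG}, that is, $H'(\xi)=1-(1+\xi_+)^{-\theta}$ with $H(0)=0$. Put $y=\int H(v)\,dx$ and $\phi=(1+v)^{1/(2p)}-1$. Then $\phi(t)\in H^1_0(B_1)$ and $|D\phi|^2=c\,H''(v)|Dv|^2$. Lemma \ref{convex} with $\zeta=1$ gives
\[
\partial_t(k*y)\le\|f\|_{L_1(B)}-c\|\phi\|_{L_{2p}(B)}^2 .
\]
Since $y\le\int v\,dx\le C(1+\|\phi\|_{L_{2p}}^{2p})$, the right-hand side is nonpositive whenever $y$ exceeds some $y_0(N,\nu)$. So $y\le y_0$ by Lemma \ref{scalar}. As $\xi\le2H(\xi)+C$ for $\xi\ge0$, (ii) follows.
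\end{proof}

For a measurable $f\ge0$ on $(-\infty,b)\times B_1$, extended by zero, define
\[
\cS f(x)=\sum_{i\ge0}R_i^{2-N}\sup_t\int_{B(x,R_i)}f(t,y)\,dy,\qquad R_i=2^{1-i},\quad x\in B_1 .
\]
The operator $\cS$ is monotone and subadditive. For a nonnegative time kernel $\rho$ it satisfies $\cS(\rho*f)\le\|\rho\|_{L_1}\cS f$. Furthermore,
\begin{equation}\label{SP}
f(t,\cdot)\le\mu+\cP\mu\ \text{ in }B_1\text{ for a.a. }t\quad\Longrightarrow\quad\cS f\le C\cP\mu\ \text{ in }B_1 .
\end{equation}
Indeed, comparing the sum with an integral over the intervals $(R_i,\frac32R_i)$ gives $\cS f\le C\cP(\mu+\one_{B_1}\cP\mu)$. For $x,y,z\in B_1$, one of the distances $|x-z|$, $|z-y|$ is at least $|x-y|/2$. Hence
\[
\int_{B_1}\gamma_1(x-z)\gamma_1(z-y)\,dz\le C\gamma_1\big(\tfrac{x-y}2\big)\le C\gamma_1(x-y),
\]
and \eqref{SP} follows.

\begin{theorem}\label{uppot}
Assume only \eqref{K0}, and let $B=B_\sigma$ with $\sigma\le1$. There is $C=C(N,\nu,\Lambda)$ such that:
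\begin{itemize}
\item[(i)] $G_Bf(t,x)\le C\cS f(x)$ a.e., for every $f\ge0$;
\item[(ii)] $\cS\big(G_B(k\mu)\big)\le C\cP\mu$ in $B_1$, for every nonnegative $\mu\in L_2(B)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $f\ge0$ be bounded and fix $x\in B_1$. Put $D_i=B(x,R_i)$, $v_i=G_{D_i}f$ and $a_i=R_i^{-N}\sup_t\|v_i(t)\|_{L_1}$. Note that $B\subset D_0$. The function $v_i-v_{i+1}$ is bounded, lies between $0$ and $v_i$, and solves the homogeneous equation in $D_{i+1}$. By Lemma \ref{elliptic}(i) it is at most $Ca_i$ in $D_{i+2}$. From $G_Bf\le v_0=\sum_{i<n}(v_i-v_{i+1})+v_n$ we infer that
\begin{equation}\label{tele}
\sup_t\frac1{|D_{n+1}|}\int_{D_{n+1}}G_Bf(t,y)\,dy\le C\sum_{i=0}^na_i,\qquad n\ge0 .
\end{equation}
By Lemma \ref{elliptic}(ii), $\sum_ia_i\le C\cS f(x)$. Letting $n\to\infty$ proves (i) for bounded $f$, and the general case follows by monotone convergence.

For (ii) take $f=\min\{k\mu,m\}$. Lemma \ref{dirichlet}(i) and $l*k=1$ give $a_i\le R_i^{-N}\int_{D_i}\mu$. By \eqref{tele},
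\[
\cS(G_Bf)(x)\le C\sum_{n\ge0}R_n^2\sum_{i\le n}a_i\le C\sum_{i\ge0}R_i^2a_i\le C\cP\mu(x).
\]
Now let $m\to\infty$.
\end{proof}

Both main theorems are proved by applying the following lemma $q$ times. For $d\in(0,1)$ put
\[
\rho(s)=j(s)\min\{s/d,1\}.
\]
By \eqref{jint} and Lemma \ref{norm}, $\|\rho\|_{L_1}\le2\lambda/d$.

\begin{lemma}\label{step}
Let $u,u_0\ge0$ and $Lu=ku_0$ in $B_1$. Let $0<a<a+d<b\le a+1$, $0<\sigma'<\sigma\le1$ and $0\le i<q$. Suppose that
\[
ku_0+\rho*u\le f_1+f_2\quad\text{in }Q=(a,b)\times B_\sigma,
\]
where $f_1,f_2\ge0$. Then $u\le C\cS(f_1\one_Q)+w$ in $Q'=(a+d,b)\times B_{\sigma'}$, with a function $w\ge0$ such that
\[
\|w\|_{L_{q_{i+1}}(Q')}\le C\big(\|u\|_{L_1(Q)}+\|f_2\|_{L_{q_i}(Q)}\big).
\]
\end{lemma}
\begin{proof}
Let $\chi(t)=\min\{(t-a)_+/d,1\}$. By Lemma \ref{cut}, $L(\chi u)=f$ with $f=\chi ku_0+\cC_\chi u$. This function is square integrable, and $0\le f\le(f_1+f_2)\one_Q$ in $B_\sigma$. The difference $h=\chi u-G_{B_\sigma}f$ vanishes for $t<a$, solves $Lh=0$ in $B_\sigma$, and satisfies $0\le h\le u$. By Lemma \ref{sup}(i), $h\le C\|u\|_{L_1(Q)}$ in $Q'$. Put $w=h+G_{B_\sigma}(f_2\one_Q)$, and use Theorem \ref{uppot}(i) and Lemma \ref{sup}(ii).
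\end{proof}

\section{Proofs of the main results}

For Theorems \ref{main1} and \ref{main2} we apply \eqref{scale} with $R=r$, $\vartheta=3\tau\Phi(r)$, $x'=x_0$ and $t'=0$. Since $U$ is concave, the new pair is normalised with $\lambda=\max\{3\tau,1/(3\tau)\}$. The assertions are invariant under this substitution. So we may assume that $r=1$, $x_0=0$, $t_0\ge\delta/3$, and
\[
I_-=(t_0,t_1),\quad t_1=t_0+\tfrac\delta3,\qquad I_+=(b-\tfrac\delta3,b),\quad b=t_0+\tfrac23 .
\]
We fix
\[
\sigma=\frac{1+\delta}2,\qquad\sigma_i=\sigma-\frac iq(\sigma-\delta)\quad(0\le i\le q),\qquad d=\frac{\min\{\delta,1-\delta\}}{9q}.
\]
Then $t_0\ge3qd$ and $t_1+(3q+2)d\le b-\delta/3$. We write $\mu_0=u_0\one_{B_\sigma}$, so that $P=\cP\mu_0$, and $m_+=\inf_{Q_+}u$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $b'\in(t_0,b]$. For $t<b'$ we have $Lu\ge\one_{t>t_0-d}\,k(b')\mu_0$. Theorem \ref{lowpot} gives $k(b')P\le Cu$ in $(t_0,b')\times B_\sigma$. Letting $b'$ run through a countable dense set and using the continuity of $k$, we obtain \eqref{low}.

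We prove the upper bounds in three steps.

\smallskip
{\em Step 1: two sequences that dominate their own history.}
Let $n_1$ be the largest integer with $n_1d<t_1$. For $0\le n\le n_1+3q$ put
\[
I_n=(nd,(n+1)d),\qquad m_n=\|u\|_{L_1(I_n\times B_\sigma)},\qquad\kappa_n=\min\Big\{k_1((n+1)d),\frac{m_n}{\|\mu_0\|_{L_1}}\Big\},
\]
where the second entry of the minimum is omitted if $\mu_0=0$. For $n\ge0$ let $\rho_n$ be the restriction of $\rho$ to $((n-2)d,(n+1)d)$, and let $\omega_n=\|\rho_n\|_{L_1}$. Then $\sum_n\omega_n\le3\|\rho\|_{L_1}\le C$. We claim that both $x_n=m_n$ and $x_n=\kappa_n$ satisfy
\begin{equation}\label{seq}
x_n\le Cx_{n+1},\qquad\sum_{n'=0}^n\omega_{n-n'}\,x_{n'}\le Cx_{n+3},
\end{equation}
whenever the indices are in the above range. We also claim that
\begin{equation}\label{kappa}
\kappa_0\ge c,\qquad k((n-1)d)\le C\kappa_n\quad(n\ge2).
\end{equation}

Consider first $m_n$. The first inequality in \eqref{seq} follows from Theorem \ref{wh}, and it takes care of the terms $n'\ge n-2$ in the second. For the other terms let $a=(n-2)d$ and $a'=(n+2)d$. Apply Theorem \ref{wh} to $\one_{t>a}u$, with the source given by \eqref{hist}. This yields
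\[
\int_0^a\big(k(a-s)-k(a'-s)\big)\|u(s)\|_{L_1(B_\sigma)}\,ds\le C\inf_{I_{n+3}\times B_\sigma}u\le Cm_{n+3}.
\]
If $s\in I_{n'}$ and $n'\le n-3$, then
\[
k(a-s)-k(a'-s)\ge k((n-n'-2)d)-k((n-n'+1)d)=\omega_{n-n'} .
\]
So \eqref{seq} holds for $m_n$.

Next consider $x_n=k_1((n+1)d)$. By \eqref{k1}, $x_{n'}\le\frac{n+1}{n'+1}x_n$ for $n'\le n$. This gives the first inequality in \eqref{seq}. It also takes care of the whole sum if $n<8$, and of the terms $n'\ge n/2$ in general. If $n\ge8$, the remaining terms add up to at most
\[
k_1(d)\sum_{n''>n/2}\omega_{n''}\le3k_1(d)\,k(nd/4)\le Ck_1(nd/4)\le Cx_{n+3}.
\]
Property \eqref{seq} is preserved under minima, so it holds for $\kappa_n$.

Finally, apply Theorem \ref{wh} to the source $ku_0$ on $(0,d/3)$ and on $I_{n-2}$. This gives $\|\mu_0\|_{L_1}\le Cm_0$ and $k((n-1)d)\|\mu_0\|_{L_1}\le Cm_n$. Together with $k_1(d)\ge1/\lambda$ and \eqref{k1}, these bounds prove \eqref{kappa}.

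\smallskip
{\em Step 2: improvement of integrability.}
We show by induction on $i=0,\dots,q$ that for every $0\le n\le n_1$ there are nonnegative functions $v_n,w_n$, supported in $I_n\times B_{\sigma_i}$, such that
\begin{equation}\label{ind}
u\le v_n+w_n\ \text{ in }I_n\times B_{\sigma_i},\qquad\cS v_n\le C\kappa_{n+3i}P,\qquad\|w_n\|_{L_{q_i}}\le Cm_{n+3i}.
\end{equation}
For $i=0$ take $v_n=0$ and $w_n=u$. Suppose that \eqref{ind} holds for some $i<q$.

For $n\in\{0,1\}$ write $u=G_{B_\sigma}(k\mu_0)+h$ in $(0,2d)\times B_\sigma$. Then $0\le h\le u$ and $Lh=0$, so Lemma \ref{sup}(i) gives $h\le C(m_0+m_1)$ in $(0,2d)\times B_{\sigma_1}$. By Theorem \ref{uppot}(ii), $\cS(G_{B_\sigma}(k\mu_0))\le CP$. In view of \eqref{seq} and $\kappa_0\ge c$, the restrictions of these two functions satisfy \eqref{ind} for $i+1$.

Let $n\ge2$. If $t\in((n-1)d,(n+1)d)$ and $s\in I_{n'}$, then $\rho(t-s)=\rho_{n-n'}(t-s)$. Hence Lemma \ref{step} applies on $((n-1)d,(n+1)d)\times B_{\sigma_i}$ with
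\[
f_1=k((n-1)d)\,\mu_0+\sum_{n'=0}^n\rho_{n-n'}*v_{n'},\qquad f_2=\sum_{n'=0}^n\rho_{n-n'}*w_{n'} .
\]
By \eqref{SP}, \eqref{kappa}, \eqref{ind} and \eqref{seq},
\[
\cS f_1\le C\Big(\kappa_n+\sum_{n'=0}^n\omega_{n-n'}\kappa_{n'+3i}\Big)P\le C\kappa_{n+3i+3}P .
\]
In the same way, Young's inequality for convolutions gives $\|f_2\|_{L_{q_i}}\le Cm_{n+3i+3}$. Also $m_{n-1}+m_n\le Cm_{n+3i+3}$. We conclude that
\begin{equation}\label{ind2}
u\le C\kappa_{n+3i+3}P+w\ \text{ in }I_n\times B_{\sigma_{i+1}},\qquad\|w\|_{L_{q_{i+1}}}\le Cm_{n+3i+3}.
\end{equation}
By \eqref{SP}, this implies \eqref{ind} for $i+1$. There are only $q$ steps, so the constants remain under control. In particular they do not depend on $n$ or $t_0$.

\smallskip
{\em Step 3: conclusion.}
Suppose that $I_n$ meets $I_-$. Then $2\le n\le n_1$, and \eqref{ind2} with $i=q-1$ reads
\[
u\le C\big(\kappa_{n+3q}P+m_{n+3q}\big)\quad\text{in }I_n\times B_\delta .
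\]
The interval $I_{n+3q}$ lies to the right of $t_0$ and ends at least $d$ before $I_+$ begins. So $m_{n+3q}\le Cm_+$ by Theorem \ref{wh}. Consequently $\kappa_{n+3q}\le k_1(t_0)$ and $\kappa_{n+3q}\|\mu_0\|_{L_1}\le Cm_+$. This proves \eqref{add} and \eqref{mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Iterating \eqref{D} in steps of length at most $d$, and using $k(s)=k(\infty)+\int_s^\infty j$, we obtain
\begin{equation}\label{doub}
j(s)\le Cj(s'),\quad k(s)\le Ck(s')\qquad\text{for }d\le s\le s'\le s+1 .
\end{equation}
Define
\[
\mu(x)=\one_{B_\sigma}(x)\Big(k(t_1)u_0(x)+\int_0^{t_1}j(t_1+d-s)\,u(s,x)\,ds\Big),\qquad W=m_++\cP\mu .
\]
Then $\mu$ is integrable, and $W$ is nonnegative and superharmonic in $B_1$.

By \eqref{hist} and \eqref{doub}, $L(\one_{t>t_1}u)\ge c\,\one_{t>t_1+d}\,\mu$ for $t<b$. Theorem \ref{lowpot} gives $\cP\mu\le Cu$ in $Q_+$, and hence $W\le Cu$ in $Q_+$.

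For the upper bound let $a_i=t_0-2(q-i)d>0$ and $Q_i=(a_i,t_1)\times B_{\sigma_i}$. We show by induction on $i=0,\dots,q$ that
\begin{equation}\label{ind3}
u\le C\cP\mu+w_i\ \text{ in }Q_i,\qquad w_i\ge0,\qquad\|w_i\|_{L_{q_i}(Q_i)}\le Cm_+ .
\end{equation}
For $i=0$ take $w_0=u$ and use Theorem \ref{wh}. Suppose that \eqref{ind3} holds for some $i<q$, and let $(t,x)\in(a_i+d,t_1)\times B_{\sigma_i}$. By \eqref{doub},
\[
k(t)u_0(x)+\int_d^\infty\rho(s)\,u(t-s,x)\,ds\le C\mu(x).
\]
The integral over $s\in(0,d)$ involves only values of $u$ in $Q_i$, to which \eqref{ind3} applies. So we may use Lemma \ref{step} with $a=a_i+d$ and
\[
f_1=C(\mu+\cP\mu),\qquad f_2=(\rho\one_{(0,d)})*w_i .
\]
Together with \eqref{SP} and $\|u\|_{L_1(Q_0)}\le Cm_+$, it yields \eqref{ind3} for $i+1$. For $i=q$ we have $Q_q=Q_-$ and $q_q=\infty$, and thus $u\le CW$ in $Q_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
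Let $r\le r^*$ and $B=B(x_0,r)$. Put $t_0=\max\{1,\delta\tau\}\Phi(r)$, $t_1=t_0+\delta\tau\Phi(r)$ and $f=\one_{(0,t_1)}(t)$. The function $l*f$ is nonnegative, does not depend on $x$, and satisfies $L(l*f)=f$. By comparison,
\[
u=l*f-G_Bf
\]
is a nonnegative weak solution with $u_0=0$. The function $\Psi=\one_{t>0}\,(r^2-|x-x_0|^2)/(2N)$ is nonnegative in $B$ and satisfies $L\Psi=k\Psi+\one_{t>0}\ge f$. Hence $G_Bf\le r^2/2$, and
\[
u\ge U(t_0)-\frac{r^2}2\ge\frac{r^2}2\quad\text{in }Q_- .
\]
Let $s=\min\{1,(2-2\delta)\tau\}\Phi(r)$. For $t\in I_+$ we have $t-t_1\ge s$, and therefore $u\le\int_{t-t_1}^tl\le t_1l(s)$ in $Q_+$. Now \eqref{classical} gives
\[
U(s)\le r^2\le2Ct_1\,l(s)=C's\,l(s),
\]
where $C'$ does not depend on $r$. As $r$ varies in $(0,r^*]$, the number $s$ covers an interval $(0,t_*]$. This is \eqref{K1}.
\end{proof}

\begin{remark}\label{examples}
(a) Let $k(t)=\sum_{n\ge1}2^{-n}\lambda_ne^{-\lambda_nt}$ with $\lambda_n=4^{n^2}$. This kernel is integrable, completely monotone and unbounded near $0$. So it has a completely monotone partner $l$, see \cite[Chapter 5, Theorem 5.4]{GLS}, and \eqref{K0} holds. From $\lambda_{n+1}\ge4\lambda_n$ we get $(1*k)(t/4)\ge\frac12(1*k)(t)$, and then $U(16t)\ge2U(t)$ by \eqref{k1}. Thus $U(t)\le U(16t)-U(t)\le15\,t\,l(t)$, which is \eqref{K1} with $t_*=\infty$. However, for $t_n=(\lambda_n\lambda_{n+1})^{-1/2}$ one has $\lambda_nt_n=2^{-2n-1}$ and $\lambda_{n+1}t_n=2^{2n+1}$, whence $-t_n\dot k(t_n)/k(t_n)\to0$. So Theorem \ref{main1} applies to this kernel, although condition (K2) of \cite{KRZ,RZ} fails.

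(b) The pair $k(t)=\int_0^\infty\frac{e^{-st}}{1+s}\,ds$, $l(t)=\int_0^1\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,d\alpha$ (see \cite{VZ}) satisfies \eqref{K0}. The quotient $t\,l(t)/U(t)$ is the mean of $\alpha$ with respect to the weight $t^\alpha/\Gamma(1+\alpha)$ on $(0,1)$, and so it tends to $0$ as $t\to0$. By Theorem \ref{main3}, the Harnack inequality fails for this kernel even if $N=1$.
\end{remark}

\begin{thebibliography}{99}\footnotesize
\bibitem{BG} L. Boccardo, T. Gallou\"et: Non-linear elliptic and parabolic equations involving measure data. J. Funct. Anal. 87 (1989), 149--169.
\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai, J. Wang: Heat kernel estimates for time fractional equations. Forum Math. 30 (2018), 1163--1192.
\bibitem{DKSZ} D. Dier, J. Kemppainen, J. Siljander, R. Zacher: On the parabolic Harnack inequality for non-local diffusion equations. Math. Z. 295 (2020), 1751--1769.
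\bibitem{Gi} M. Giaquinta: Multiple integrals in the calculus of variations and nonlinear elliptic systems. Princeton University Press, 1983.
\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans: Volterra integral and functional equations. Cambridge University Press, 1990.
\bibitem{JK} I. Johnston, V. Kolokoltsov: Green's function estimates for time fractional evolution equations. arXiv:1906.12157.
\bibitem{KW} M. Kassmann, M. Weidner: The parabolic Harnack inequality for nonlocal equations. Duke Math. J. 173 (2024).
\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y: The Wiener test and potential estimates for quasilinear elliptic equations. Acta Math. 172 (1994), 137--161.
\bibitem{KRZ0} A. Kubica, K. Ryszewska, R. Zacher: H\"older continuity of weak solutions to evolution equations with distributed order fractional time derivative. Math. Ann. 390 (2024).
\bibitem{KRZ} A. Kubica, K. Ryszewska, R. Zacher: H\"older regularity for nonlocal in time subdiffusion equations with general kernel. arXiv:2409.04841.
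\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger: Regular points for elliptic equations with discontinuous coefficients. Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 43--77.
\bibitem{Mo} J. Moser: A Harnack inequality for parabolic differential equations. Comm. Pure Appl. Math. 17 (1964), 101--134.
\bibitem{RZ} K. Ryszewska, R. Zacher: On the Harnack inequality for time-fractional and more general non-local in time subdiffusion equations. arXiv:2510.17992.
\bibitem{TW} N. S. Trudinger, X.-J. Wang: On the weak continuity of elliptic operators and applications to potential theory. Amer. J. Math. 124 (2002), 369--410.
\bibitem{VZ} V. Vergara, R. Zacher: Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. SIAM J. Math. Anal. 47 (2015), 210--239.
\bibitem{ZaB} R. Zacher: Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients. J. Math. Anal. Appl. 348 (2008), 137--149.
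\bibitem{ZaE} R. Zacher: Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces. Funkcial. Ekvac. 52 (2009), 1--18.
\bibitem{Za0} R. Zacher: The Harnack inequality for the Riemann-Liouville fractional derivation operator. Math. Inequal. Appl. 14 (2011), 35--43.
\bibitem{ZaW} R. Zacher: A weak Harnack inequality for fractional evolution equations with discontinuous coefficients. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 903--940.
\bibitem{ZaH} R. Zacher: A De Giorgi--Nash type theorem for time fractional diffusion equations. Math. Ann. 356 (2013), 99--146.
\end{thebibliography}

\end{document}
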